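# A short proof of the Lieb–Sahi inequality by eliminating a variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb and Sahi proved Sahi's conjectured $n$-function extension of the FKG inequality for arbitrary nonnegative monotone functions on the unit square. We give a short, self-contained proof. An explicit interpolation removes one variable without increasing Sahi's functional. Applied twice, it leaves constant functions, for which the functional vanishes. The same step proves the inequality in every dimension for functions that factor over the edges of a tree.

## 1. Introduction

Let $f_1,\dots,f_n$ be bounded measurable functions on a probability space. For nonempty $B\subseteq[n]=\{1,\dots,n\}$, define the *moment* $m_B=\mathbb E\prod_{i\in B}f_i$. Sahi's functional is

$$
E_n(f_1,\dots,f_n)=\sum_{\sigma\in S_n}(-1)^{c(\sigma)-1}\prod_{B\text{ a cycle of }\sigma}m_B. \tag{1}
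$$

Here $c(\sigma)$ is the number of cycles of $\sigma$, including fixed points, and each cycle is identified with its set of elements. For example, $E_1$ is the mean, $E_2$ is the covariance, and

$$
E_3=2m_{123}-m_1m_{23}-m_2m_{13}-m_3m_{12}+m_1m_2m_3 .
$$

Throughout, cubes carry Lebesgue measure, and *decreasing* means weakly decreasing in each variable. We give a new proof of the main theorem of Lieb and Sahi [6, Theorem 3.7].

**Theorem 1.** *For every $n\ge1$ and all decreasing functions $f_1,\dots,f_n:[0,1]^2\to[0,\infty)$,*

$$
E_n(f_1,\dots,f_n)\ge0 .
$$

Reflecting the square gives the same statement for increasing functions.

### Previous results

For $n=2$, Theorem 1 is a case of the Harris–FKG inequality [3, 4]. Richards [7] first proposed extensions to more functions. Sahi [8] introduced $E_n$ for all $n$ and conjectured that $E_n\ge0$ for nonnegative monotone functions under every FKG measure. He proved this on $\{0,1\}^2$. He also proved it for product measures on $\{0,1\}^d$ when the functions are nonnegative combinations of indicators of principal up-sets. Blinovsky treated that class of functions under FKG measures [2], and arbitrary nonnegative monotone functions on a chain [1].

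Lieb and Sahi [6] proved Theorem 1. By a separate argument, they also proved the inequality for indicators of boxes $[0,r_1]\times\dots\times[0,r_d]$. To my knowledge, theirs is the only previous proof of Theorem 1, and the general conjecture remains open even for $n=3$. See Kahn [5] for a discussion.

### What is new

The proof in [6] reduces to staircase-shaped sets on a grid. It then chooses, among the minimizers of $E_n$, one of largest total area. Three kinds of local perturbation and a case analysis show that all its staircases are flat, and a product formula evaluates that case. The perturbations are controlled by an averaging identity and by two auxiliary inequalities, which are proved by simultaneous induction with the theorem [6, Theorems 3.11–3.13].

We keep the routine reduction to staircases and replace the rest by two things:

- an elementary lemma that writes a minimum of decreasing functions as a product of decreasing functions;
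- one explicit path, formula (4) below, along which $E_n$ does not increase.

The proof uses no extremal configuration, local perturbation, auxiliary inequality for $E_n$, or product formula. Its induction hypothesis is Theorem 1 itself. It assumes neither the FKG inequality nor the one-dimensional case.

The expansion (2) below is a form of [6, Proposition 3.4]. Lieb and Sahi combine it with induction on $n$ in their argument for boxes, and a related expansion appears in [2]. The lemma and the path are what allow it to be used for arbitrary monotone functions.

Sections 2 and 3 contain the whole proof. Section 4 uses the same step to prove a higher-dimensional theorem, which appears to be new and contains both results of [6].

## 2. Preliminaries

By (1), $E_n$ is multilinear in the functions and is a polynomial in their moments. We need two more immediate consequences of (1).

First, **$E_n$ vanishes on constant functions when $n\ge2$.** Indeed, all the products in (1) are then equal, and $S_n$ has as many even permutations as odd ones.

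Second, regarding the moments as independent variables, we have

$$
\frac{\partial E_n}{\partial m_B}=-(|B|-1)!\;E_{n-|B|}(f_i:i\notin B)
\qquad(\emptyset\ne B\subsetneq[n]). \tag{2}
$$

Indeed, a permutation whose term contains $m_B$ consists of one of the $(|B|-1)!$ cycles on $B$ and an arbitrary permutation of $[n]\setminus B$. The extra cycle accounts for the minus sign.

Call a function $[0,1]\to(0,1]$ a *profile* if it is decreasing and takes finitely many values.

**Lemma.** *For any profiles $a_1,\dots,a_n$ there are profiles $g_1,\dots,g_n$ such that, for every nonempty $B\subseteq[n]$,*

$$
G_B:=\prod_{i\in B}g_i\ \ge\ \min_{i\in B}a_i=:A_B,
\qquad\text{with equality for }B=[n]. \tag{3}
$$

*If all the $a_i$ are constant, the $g_i$ can be taken constant.*

*Proof.* The idea is to charge each drop of the minimum to an index that attains it.

Cut $[0,1]$ into consecutive intervals, possibly single points, on which all the $a_i$ are constant. Number them $1,\dots,r$ from left to right, taking $r=1$ if all the $a_i$ are constant. Write $a_i(j)$ and $g_i(j)$ for the values on the $j$th interval. Set $a_i(0)=g_i(0)=1$ and $A=A_{[n]}$.

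For $j=1,\dots,r$ in turn, choose $k$ with $a_k(j)=A(j)$, and put

$$
g_k(j)=g_k(j-1)\,\frac{A(j)}{A(j-1)},\qquad g_i(j)=g_i(j-1)\quad(i\ne k).
$$

The ratios lie in $(0,1]$, so the $g_i$ are profiles. The ratios telescope, so $G_{[n]}=A$. The inequality in (3) holds at $j=0$, and follows for all $j$ by induction:

- if $k\in B$, then $G_B(j)\ge G_{[n]}(j)=a_k(j)=A_B(j)$;
- if $k\notin B$, then $G_B(j)=G_B(j-1)\ge A_B(j-1)\ge A_B(j)$. ∎

## 3. Proof of Theorem 1

We use induction on $n$. The case $n=1$ is trivial. Let $n\ge2$, and assume the theorem for fewer than $n$ functions.

**Step 1: reduce to staircases.** A nonnegative decreasing function $f$ is bounded by $f(0,0)$. It is the uniform limit, as $N\to\infty$, of the finite sums $\frac1N\sum_{k\ge1}\mathbf 1\{f\ge k/N\}$. Each of these level sets agrees, up to a null set, with $\{(x,y):x\le a(y)\}$, where the decreasing function $a(y)$ is the length of its section at height $y$.

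By multilinearity and continuity, it therefore suffices to treat

$$
f_i(x,y)=\mathbf 1\{x\le a_i(y)\}
$$

with $a_i:[0,1]\to[0,1]$ decreasing. Rounding the values of each $a_i$ up to positive multiples of $1/N$ changes each moment $m_B=\int_0^1\min_{i\in B}a_i\,dy$ by at most $1/N$. So we may assume that the $a_i$ are profiles.

If the original functions depend on $x$ alone, this reduction produces only constant profiles.

**Step 2: eliminate $x$.** Take $g_1,\dots,g_n$ from the Lemma. For $0\le s\le1$, put

$$
f_{i,s}(x,y)=g_i(y)^s\;\mathbf 1\{x\le a_i(y)^{1-s}\}. \tag{4}
$$

These functions are nonnegative and decreasing, with $f_{i,0}=f_i$ and $f_{i,1}(x,y)=g_i(y)$. Integrating over $x$ gives their moments:

$$
m_B(s)=\int_0^1G_B^{\,s}A_B^{\,1-s}\,dy=\int_0^1A_B\left(\frac{G_B}{A_B}\right)^{s}dy .
$$

The integral is a finite sum, so it is smooth in $s$. By (3), $m_B'(s)\ge0$ for every $B$, and $m_{[n]}'(s)=0$. The chain rule, (2) and the induction hypothesis give

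$$
\frac{d}{ds}E_n(f_{1,s},\dots,f_{n,s})
=-\sum_{\emptyset\ne B\subsetneq[n]}(|B|-1)!\;m_B'(s)\;E_{n-|B|}(f_{i,s}:i\notin B)\ \le\ 0 .
$$

Hence

$$
E_n(f_1,\dots,f_n)\ \ge\ E_n(g_1,\dots,g_n), \tag{5}
$$

where the $g_i$ are regarded as functions on the square that depend on $y$ alone.

**Step 3: apply (5) twice.** If the profiles $a_i$ are constant, then so are the $g_i$, and the right side of (5) is $0$. By Step 1, this proves the theorem for any $n$ nonnegative decreasing functions of $x$ alone. By symmetry, it also holds for any $n$ such functions of $y$ alone.

The right side of (5) is therefore nonnegative for arbitrary profiles $a_i$. By Step 1, this completes the induction. ∎

## 4. Boxes and trees

Fix a tree on the vertices $1,\dots,d$ by choosing a parent $p(v)<v$ for each $v\ge2$. Every finite tree can be labelled in this way. Let $\mathcal T_d$ be the class of functions on $[0,1]^d$ of the form

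$$
\varphi_1(x_1)\prod_{v=2}^d\varphi_v(x_v,x_{p(v)}),
$$

where each factor $\varphi_v$ is nonnegative and decreasing.

**Theorem 2.** *For all $n,d\ge1$ and all $f_1,\dots,f_n\in\mathcal T_d$, we have $E_n(f_1,\dots,f_n)\ge0$.*

The tree is the same for all the $f_i$, but the factors may depend on $i$.

*Proof.* We use induction on $n+d$. The case $n=1$ is trivial, and the case $d=1$ is contained in Theorem 1. Let $n,d\ge2$, and write $x=x_d$, $y=x_{p(d)}$ and $z=(x_1,\dots,x_{d-1})$.

Since the vertex $d$ is a leaf, $f_i=h_i(z)\,\psi_i(x,y)$, where $h_i\in\mathcal T_{d-1}$ and $\psi_i$ is nonnegative and decreasing. The $h_i$ are bounded, so the approximation in Step 1 lets us assume that $\psi_i=\mathbf 1\{x\le a_i(y)\}$ for profiles $a_i$.

Replace $\psi_i$ by the right side of (4). The resulting functions lie in $\mathcal T_d$ for every $s$, and their moments are

$$
m_B(s)=\int_{[0,1]^{d-1}}\Big(\prod_{i\in B}h_i(z)\Big)\,G_B(y)^s\,A_B(y)^{1-s}\,dz .
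$$

Again $m_B'\ge0$ and $m_{[n]}'=0$. Theorem 2 holds for fewer functions by induction, so the differentiation in Step 2 gives

$$
E_n(f_1,\dots,f_n)\ \ge\ E_n\big(h_1(z)g_1(y),\dots,h_n(z)g_n(y)\big).
$$

Each $h_i(z)g_i(y)$ lies in $\mathcal T_{d-1}$, because $g_i$ can be absorbed into the factor indexed by $p(d)$. So the right side is nonnegative by induction. ∎

The case $d=2$ is Theorem 1. For any tree, the indicator $\prod_v\mathbf 1\{x_v\le r_v\}$ of a box lies in $\mathcal T_d$, so Theorem 2 also contains the box theorem [6, Theorem 3.5]. The level-set approximation of Step 1 extends this to functions whose upper level sets are boxes [6, Corollary 3.6]. The first further case is

$$
f_i(x_1,x_2,x_3)=\varphi_i(x_1,x_2)\,\psi_i(x_1,x_3),
$$

with arbitrary nonnegative decreasing $\varphi_i$ and $\psi_i$.

**Remark.** The argument does not prove Sahi's conjecture for all decreasing functions on $[0,1]^3$, because the Lemma fails for profiles of two variables. Let $u$ be a profile with $u(0)=1$ and $u(1)=\frac12$, and take $a_1(y,z)=u(y)$ and $a_2(y,z)=u(z)$. Then (3) forces $g_1(1,0)\le\frac12$ and $g_2(0,1)\le\frac12$. Monotonicity gives $g_1g_2\le\frac14$ at $(1,1)$, whereas (3) requires the value $\frac12$.
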